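\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{The Projective Dimension of a Toric Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projective dimension of a nondegenerate homogeneous prime ideal is bounded by a function of its degree. We determine the optimal function for toric ideals. The coordinate ring of a nondegenerate projective toric variety of degree $e\geq4$ has projective dimension at most $2e-5$, in every dimension and over every field, and each value from $1$ to $2e-5$ occurs. For $e\geq35$, exactly three varieties and their cones attain the maximum. We also show that each term of an irreducible binomial in the ideal involves at most $e$ variables.
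\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective toric variety is determined by a finite set of lattice points, and its degree is the normalized volume of their convex hull \cite{St96}. If its coordinate ring is Cohen--Macaulay, then the length of the minimal free resolution is the codimension, which is less than the degree. In general, holes in the semigroup generated by the points can make the resolution longer. This article determines how long it can be when only the degree is known.

\begin{notation}
A \emph{configuration} is a set $A$ of $n$ distinct vectors in a lattice such that some homomorphism $\deg\colon\Z A\to\Z$ takes the value $1$ on all of $A$. Let $d$ be the rank of $\Z A$ and set $c=n-d$. The lattice of \emph{relations}
\[
L_A=\Big\{z\in\Z^A\ \Big|\ \sum_{a\in A}z_aa=0\Big\}
\]
has rank $c$. For a field $\kk$, the \emph{toric ideal} of $A$ is
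\[
I_A=\langle x^u-x^v\mid u-v\in L_A\rangle\subseteq S=\kk[x_a\mid a\in A].
\]
It is a homogeneous prime of codimension $c$ containing no linear form, and $R=S/I_A$ is the semigroup ring $\kk[\N A]$. We write $e=e(A)$ for the degree of $I_A$ and $\pd(A)$ for the projective dimension of $R$ over $S$. No normality assumption is made.
\end{notation}

Over an algebraically closed field, every homogeneous binomial prime without linear forms becomes an ideal $I_A$ after rescaling the variables \cite{ES96}.

\subsection{Homological bounds from the degree}

McCullough and Peeva showed that no polynomial in the degree bounds the regularity of all nondegenerate homogeneous primes \cite{MP18}. Caviglia, Chardin, McCullough, Peeva, and Varbaro then proved that regularity and projective dimension are nonetheless bounded by some function of the degree \cite{CCMPV}. For toric ideals, Caviglia and Hilmer recently obtained the explicit estimate $\pd(A)\leq2e^{e-1}$ \cite{CH26}.

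A bound quadratic in $e$ can be extracted from Ehrhart theory. One combines Nill's refinement \cite{Ni08} of Batyrev's pyramid theorem \cite{Ba06} with the results of Hofscheier, Katth\"an, and Nill on spanning polytopes \cite{HKN18}. In terms of the codimension, Peeva and Sturmfels proved that $\pd(A)\leq2^c-1$ \cite{PS98}.

\subsection{The optimal bound}

Our main result lists all pairs $(e(A),\pd(A))$.

\begin{theorem}\label{thm-main}
Let $e\geq2$. There is a configuration $A$ of degree $e$ with $\pd(A)=p$ if and only if
\[
1\leq p\leq\max\{e-1,\ 2e-5\}.
\]
\end{theorem}

The proof dismantles $A$ one codimension at a time, with an exact formula for the change in degree at each step. It follows that $I_A$ involves at most $2e$ variables. When $c\geq4$ and at least $2e-3$ variables are involved, the possible steps are so restricted that $e\leq c+2$. The holes of $\N A$, if there are any, then form a translate of a single face, and this determines the depth of $R$.

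\subsection{The extremal varieties}

Let $\eps_1,\dots,\eps_r$ be the standard basis of $\Z^r$. The \emph{Cayley sum} of finite sets $C_1,\dots,C_r\subseteq\Z$ is
\[
\Cay(C_1,\dots,C_r)=\{(\eps_i,s)\mid 1\leq i\leq r,\ s\in C_i\}\subseteq\Z^r\times\Z.
\]
An \emph{apex} of $A$ is a point that occurs in no relation. Adjoining an apex replaces the variety by a cone over it and does not change $e$, $c$, or $\pd(A)$.

\begin{theorem}\label{thm-extremal}
Let $A$ be a configuration of degree $e\geq35$ without apices. Then $\pd(A)=2e-5$ if and only if, up to an isomorphism of lattices,
\[
A=\Cay(C,\{0,1\},\dots,\{0,1\}),
\]
where $C$ is $\{0,2\}$, $\{0,1,3\}$, or $\{0,1,3,4\}$.
\end{theorem}

The threshold $35$ comes from the proof, and we do not claim that it is optimal. These varieties are projections of rational normal scrolls from a point. Brodmann and Schenzel studied the depth of such projections without any toric hypothesis \cite{BS07}.

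\subsection{A connection to the degrees of generators}

The Eisenbud--Goto conjecture would imply that $I_A$ is generated in degree at most $e$, a statement conjectured by Sturmfels \cite{St97}. We do not settle this conjecture, but we prove the version in which variables are counted without multiplicity.

\begin{theorem}\label{thm-support}
Every relation $z\in L_A$ has at most $e$ positive entries. In particular, if a binomial in $I_A$ has coprime terms and one of them is squarefree, then its degree is at most $e$.
\end{theorem}

\subsection*{Outline}

Section~\ref{sec-prelim} collects facts on volumes and normalizations. Section~\ref{sec-bouquets} contains the degree formula. We compute the depth of projected scrolls in Section~\ref{sec-holes} and study configurations with nearly $2e$ points in Section~\ref{sec-defect}. Theorems~\ref{thm-main} and~\ref{thm-extremal} are proved in Section~\ref{sec-pd}, and Theorem~\ref{thm-support} in Section~\ref{sec-support}.

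\section{Volumes and normalizations}\label{sec-prelim}

Projective dimension is unchanged by field extension, so we assume that $\kk$ is infinite. We also assume that $c\geq1$, which forces $d\geq2$.

Let $\Lambda$ be a lattice with a surjection $\deg\colon\Lambda\to\Z$, and let $P$ be a lattice polytope that affinely spans the hyperplane $\deg=1$. We normalize $\vol(P)$ so that a simplex whose vertices form a basis of $\Lambda$ has volume $1$. The volume of a facet $F$ is normalized in the same way with respect to $\Lambda\cap\R F$. Let $h_F\colon\Lambda\to\Z$ be the surjective homomorphism that vanishes on $F$ and is nonnegative on $P$. For $P=\conv(A)$ we always use $\Lambda=\Z A$, so that $e(A)=\vol(P)$. The facets of $\conv(A)$ are also called facets of $A$.

The following projection formula is standard.

\begin{lemma}\label{lem-projection}
If $g\in\Lambda$ is primitive of degree $0$, then the image of $P$ has volume
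\[
\sum_F\vol(F)\max\{0,h_F(g)\}
\]
with respect to $\Lambda/\Z g$.
\end{lemma}

\begin{proof}
The facets with $h_F(g)>0$ project injectively, and their images subdivide the image of $P$. For such a facet, $\Lambda\cap\R F$ maps onto a sublattice of index $h_F(g)$ in $\Lambda/\Z g$.
\end{proof}

\begin{definition}
The \emph{defect} and the \emph{$\Delta$-genus} of $A$ are
\[
\delta(A)=2e-n\qquad\text{and}\qquad\Delta(A)=e-c-1.
\]
A \emph{scroll configuration} is a Cayley sum $A=\Cay(C_1,\dots,C_r)$ such that $\Z A=\Z^{r+1}$ and
\[
\{0,\ell_i\}\subseteq C_i\subseteq\{0,1,\dots,\ell_i\}
\]
for integers $\ell_i\geq1$. The integers between $0$ and $\ell_i$ that are missing from $C_i$ are its \emph{gaps}, and $g_i$ denotes their number.
\end{definition}

A scroll configuration has $d=r+1$, $e=\sum\ell_i$, and $n=\sum(\ell_i+1-g_i)$. Hence
\begin{equation}\label{eq-scroll}
\Delta=\sum_ig_i,\qquad
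\delta=\sum_i(\ell_i-1+g_i),\qquad
\delta-2\Delta=\sum_i(|C_i|-2)\geq0.
\end{equation}

\begin{example}\label{ex-running}
The columns $a_1,\dots,a_6$ of
\[
\begin{bmatrix}1&1&1&1&0&0\\0&0&0&0&1&1\\0&1&3&4&0&1\end{bmatrix}
\]
form the scroll configuration $\Cay(\{0,1,3,4\},\{0,1\})$. It has $e=5$, $c=3$, $\Delta=1$, and $\delta=4$.
\end{example}

Since $R$ is a domain of positive dimension, the Auslander--Buchsbaum formula gives
\begin{equation}\label{eq-AB}
\pd(A)=2e-\delta(A)-\depth R\leq2e-\delta(A)-1.
\end{equation}
The normalization $\ol R=\kk[\Z A\cap\R_{\geq0}A]$ is Cohen--Macaulay \cite{Ho72} and has multiplicity $e$. Its Hilbert series is $h^*(t)/(1-t)^d$, where $h^*$ is the $h^*$-polynomial of $\conv(A)$. The module $Q=\ol R/R$ has dimension less than $d$. It has a basis indexed by the \emph{holes} of $\N A$, the points of $\Z A\cap\R_{\geq0}A$ outside $\N A$.

We use two further results from the literature.

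\begin{theorem}[Peeva--Sturmfels \cite{PS98}]\label{thm-PS}
Every configuration satisfies $\pd(A)\leq2^c-1$.
\end{theorem}

\begin{theorem}[Batyrev--Nill \cite{BN07}]\label{thm-BN}
A positive-dimensional lattice polytope whose $h^*$-polynomial has degree at most $1$ is lattice equivalent either to an iterated lattice pyramid over twice a unimodular triangle, or to the convex hull of segments $\{\eps_i\}\times[0,\ell_i]$, where the integers $\ell_i\geq0$ are not all zero.
\end{theorem}

The next lemma is the toric form of a known dichotomy for varieties of almost minimal degree \cite{BS07}. We include a short proof.

\begin{lemma}\label{lem-almost}
We have $\Delta(A)\geq0$, and $R$ is Cohen--Macaulay if $\Delta(A)=0$. If $\Delta(A)=1$, $c\geq3$, and $A$ has no apex, then either $R$ is Cohen--Macaulay or $A$ is a scroll configuration with exactly one gap.
\end{lemma}

\begin{proof}
Choose general linear forms $\theta_1,\dots,\theta_d\in R$. They form a regular sequence on $\ol R$, and $Q/(\theta_1,\dots,\theta_{d-1})Q$ has finite length. Let $T=\ol R/(\theta_1,\dots,\theta_{d-1})\ol R$, and let $T'\subseteq T$ be the image of $R$. Multiplication by $\theta_d$ is injective on $T$. Thus both Hilbert functions are nondecreasing, and both are eventually equal to $e$. Since $\dim T'_1=c+1$, we obtain $\Delta\geq0$.

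If $T'=T$, then $R=\ol R$ by Nakayama's lemma. This applies when $\Delta=0$.

Suppose that $\Delta=1$. We cannot have $\dim T'_2=\dim T'_1$: it would give $T'_2=\theta_dT'_1$, and hence $\dim T'_j=e-1$ for all $j\geq1$. Therefore $T'_j=T_j$ for $j\geq2$. So either $T'=T$, or $\dim T_1=e$ and $h^*(t)=1+(e-1)t$.

In the second case Theorem~\ref{thm-BN} applies. Its first alternative has volume $4$, whereas $e=c+2\geq5$. In its second alternative, a segment with $\ell_i=0$ would be an apex of $A$. Hence $A$ is a scroll configuration, and it has one gap by \eqref{eq-scroll}.
\end{proof}

\section{Bouquets and the degree}\label{sec-bouquets}

Throughout this section, $A$ has no apex. Each $a\in A$ then defines a nonzero linear function $z\mapsto z_a$ on $L_A$. Following Petrovi\'c, Thoma, and Vladoiu \cite{PTV18}, a \emph{bouquet} is a maximal subset of $A$ on which these functions are proportional.

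\begin{notation}\label{not-bouquet}
Suppose that $c\geq2$. Let $B$ be a bouquet, and put $A'=A\setminus B$ and $e'=e(A')$.

The projection of $L_A$ to $\Z^B$ is generated by one vector $m$, all of whose entries are nonzero. Its kernel is $L_{A'}$, so $A'$ has codimension $c-1$. No coordinate outside $B$ vanishes on this kernel, so $A'$ has no apex.

Let $m_+$ be the sum of the positive entries of $m$, and let $-m_-$ be the sum of its negative entries. Choose the sign of $m$ so that $m_+\geq m_-$. Since $m$ extends to a relation, the vector
\[
w=\sum_{a\in B}m_aa
\]
lies in $\Z A'$. It has degree $m_+-m_-$. Finally, set
\[
\nu=\sum_F\vol(F)\max\{0,-h_F(w)\},
\]
where $F$ runs over the facets of $A'$. Note that $\nu=0$ exactly when $w\in\R_{\geq0}A'$.
\end{notation}

\begin{proposition}\label{prop-degree}
With this notation, $e=m_+e'+\nu$.
\end{proposition}

\begin{proof}
Let $\Lambda=\Z A'\oplus\Z^B$, with the basis vectors of $\Z^B$ in degree $1$. Let $P$ be the convex hull of $A'$ and these basis vectors. The vector $g=(-w,m)$ has degree $0$, and $\Lambda/\Z g\cong\Z A$. This quotient is torsion-free, so $g$ is primitive. The image of $P$ is $\conv(A)$.

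The polytope $P$ is an iterated lattice pyramid over $\conv(A')$, so it has two kinds of facets. The facet opposite the basis vector indexed by $a\in B$ has volume $e'$, and its support function takes the value $m_a$ on $g$. The iterated pyramid over a facet $F$ of $A'$ has volume $\vol(F)$, and its support function takes the value $-h_F(w)$ on $g$. Now apply Lemma~\ref{lem-projection}.
\end{proof}

\begin{definition}
If $B$ contains a vertex of $\conv(A)$, we call the passage from $A'$ to $A$ a \emph{step}. Its \emph{cost} is $\delta(A)-\delta(A')$. The step has
\begin{itemize}
\item \emph{type I} if $m_+=1$ and $m_-=0$,
\item \emph{type II} if $m_+=m_-=1$,
\item \emph{type III} if $m_+\geq2$.
\end{itemize}
A step with $\nu=1$ is a \emph{stacking} if it has type I, and a \emph{ruling} if it has type II.
\end{definition}

\begin{lemma}\label{lem-cost}
Consider a step from $A'$ to $A$.
\begin{enumerate}
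\item In types I and II, we have $\nu\geq1$ and $\Delta(A)-\Delta(A')=\nu-1$. The cost is $2\nu-1$ in type I and $2\nu-2$ in type II. Thus $\delta-2\Delta$ increases by $1$ in type I and is unchanged in type II.
\item In type III, the cost is
\begin{equation}\label{eq-cost}
2(m_+-1)(e'-1)-2+2\nu+(2m_+-|B|),
\end{equation}
which is at least $2c-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type I, $B=\{w\}$ and $w$ is a vertex of $\conv(A)$. In type II, $w$ is the difference of the two points of $B$, so it is nonzero of degree $0$. In both cases $w\notin\R_{\geq0}A'$, whence $\nu\geq1$.

The formulas follow from Proposition~\ref{prop-degree}, since the cost is $2(e-e')-|B|$. For the last inequality, use $|B|\leq m_++m_-\leq2m_+$ and $e'\geq c$. The latter holds because $\Delta(A')\geq0$.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex-running}]
The set $B=\{a_5,a_6\}$ is a bouquet with $w=a_6-a_5$. The two facets of $A'$ are points, and their support functions take the values $1$ and $-1$ on $w$. This step is a ruling, and Proposition~\ref{prop-degree} reads $5=4+1$.
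\end{example}

\begin{notation}\label{not-chain}
By repeatedly removing the bouquet of a vertex, choose a chain
\[
A_1\subset A_2\subset\dots\subset A_c=A
\]
in which $A_j$ has codimension $j$ and no apex. \emph{Step $j$} is the step from $A_{j-1}$ to $A_j$. We write $e_j$, $\delta_j$, and $\Delta_j$ for the invariants of $A_j$.
\end{notation}

If $z$ generates $L_{A_1}$, then $I_{A_1}$ is generated by a binomial of degree $\frac12\sum|z_a|$. Therefore
\begin{equation}\label{eq-circuit}
\delta_1=\sum_{a\in A_1}(|z_a|-1).
\end{equation}
Every cost is nonnegative by Lemma~\ref{lem-cost}, which gives the following.

\begin{corollary}\label{cor-2e}
We have $0\leq\delta_1\leq\dots\leq\delta_c$. In particular, $n\leq2e$.
\end{corollary}

\section{The holes of a projected scroll}\label{sec-holes}

We now compute the projective dimension of the scroll configurations in Lemma~\ref{lem-almost}. The method is to read the depth of $R$ from the translates of faces that make up the holes; see \cite{Ka15} for this principle in general. In this section, $[s,t]$ denotes an interval of integers.

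\begin{proposition}\label{prop-onegap}
Let $A=\Cay(C_1,\dots,C_r)$ be a scroll configuration whose only gap is $q$, missing from $C_1$. Write $\ell=\ell_1$, and set
\[
f=\begin{cases}
2&\text{if }\ell=2,\\
1&\text{if }\ell\geq3\text{ and }q\in\{1,\ell-1\},\\
0&\text{if }2\leq q\leq\ell-2.
\end{cases}
\]
Then $\depth R=f+1$ and
\begin{equation}\label{eq-onegap}
\pd(A)=2e-1-(\ell+f)-\sum_{i\geq2}(\ell_i-1)\leq2e-5.
\end{equation}
Equality holds exactly when $\ell_i=1$ for all $i\geq2$ and, up to reflection, $C_1$ is $\{0,2\}$, $\{0,1,3\}$, or $\{0,1,3,4\}$.
\end{proposition}

\begin{proof}
The lattice points of $\R_{\geq0}A$ are the pairs $(\mu,s)$ with $\mu\in\N^r$ and $0\leq s\leq\sum\mu_i\ell_i$. Such a pair lies in $\N A$ exactly when $s\in\mu_1C_1+\dots+\mu_rC_r$, where $kC$ denotes the $k$-fold sumset of $C$.

Since $C_1+[0,t]=[0,\ell+t]$ for $t\geq1$, a hole must have $\mu=k\eps_1$ for some $k\geq1$. There are three cases.

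If $\ell=2$, then $kC_1$ consists of the even integers in $[0,2k]$. The holes form the set
\[
(\eps_1,1)+\N(\eps_1,0)+\N(\eps_1,2).
\]

If $\ell\geq3$ and $q=1$, then $kC_1=\{0\}\cup[2,k\ell]$. The holes form the set $(\eps_1,1)+\N(\eps_1,0)$. The case $q=\ell-1$ is its reflection.

If $2\leq q\leq\ell-2$, then $2C_1$ contains both $C_1+\{0,1\}$ and $C_1+\{\ell-1,\ell\}$. Thus $2C_1=[0,2\ell]$, and $(\eps_1,q)$ is the only hole.

In each case $Q$ is free of rank one over a polynomial subring of $S$ in $f$ variables. It is therefore Cohen--Macaulay of dimension $f<d$. The local cohomology sequence of
\[
0\to R\to\ol R\to Q\to0
\]
now gives $\depth R=f+1$.

By \eqref{eq-scroll}, $\delta=\ell+\sum_{i\geq2}(\ell_i-1)$, so \eqref{eq-AB} yields the formula for $\pd(A)$. Finally, $\ell+f\geq4$, with equality exactly for the three listed sets and their reflections.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex-running}]
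The only hole is $(1,0,2)$. Hence $\depth R=1$ and $\pd(A)=5=2e-5$.
\end{example}

\section{Configurations of small defect}\label{sec-defect}

Inequality \eqref{eq-AB} gives $\pd(A)\leq2e-5$ whenever $\delta(A)\geq4$. The next proposition controls the smaller defects. We prove it after two lemmas on rulings and stackings.

\begin{proposition}\label{prop-small}
If $A$ has no apex, $c\geq4$, and $\delta(A)\leq3$, then $\Delta(A)\leq1$.
\end{proposition}

\begin{lemma}\label{lem-ruling}
If the step from $A'$ to $A$ is a ruling, then $A$ is a scroll configuration. In particular, $\delta(A)\geq2\Delta(A)$.
\end{lemma}

\begin{proof}
Since $\nu=1$, some facet of $A'$ has $h_F(w)=-1$. Thus $w$ is primitive in $\Z A'$. By Lemma~\ref{lem-projection} with $g=-w$, the projection of $\conv(A')$ along $w$ has volume $1$. It is a unimodular simplex, so the image of $A'$ is a basis of $\Z A'/\Z w$.

Above each basis vector, choose the lowest point of $A'$ in the direction $w$. These points and $w$ form a basis of $\Z A'$, in which $A'$ is a Cayley sum of subsets of $\N$ containing $0$.

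Write $B=\{a,a+w\}$. Then $\Z A=\Z A'\oplus\Z a$, so adjoining $B$ adds the summand $\{0,1\}$. No summand is a single point, since that point would be an apex. The inequality is \eqref{eq-scroll}.
\end{proof}

Call $A$ a \emph{join} if it is a disjoint union $U\sqcup V$ of configurations of positive codimension with $\Z A=\Z U\oplus\Z V$. A \emph{square} is a configuration of four points whose relations are generated by $(1,1,-1,-1)$.

\begin{lemma}\label{lem-stacking}
Suppose that the step from $A'$ to $A$ is a stacking.
\begin{enumerate}
\item The configuration $A'$ is not a join.
\item If $A'$ has codimension $1$ and defect $0$, then $e'\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\nu=1$ says that exactly one facet $F$ of $A'$ has $h_F(w)<0$, and that this facet satisfies $h_F(w)=-1$ and $\vol(F)=1$.

Each facet of a join $U\sqcup V$ is the convex hull of one factor and a facet of the other. Its volume is a multiple of $e(U)\geq2$ or of $e(V)\geq2$. This proves (1).

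For (2), equation \eqref{eq-circuit} shows that the relation on $A'$ has the form
\[
a_1+\dots+a_{e'}=b_1+\dots+b_{e'}.
\]
Each facet omits one $a_i$ and one $b_j$. If $w=\sum\xi_ia_i+\sum\eta_jb_j$ with integer coefficients, then the support function of that facet takes the value $\xi_i+\eta_j$ on $w$.

After relabeling, $\xi_1+\eta_1=-1$ and all other such sums are nonnegative. Hence $\xi_i\geq\xi_1+1$ and $\eta_i\geq\eta_1+1$ for $i\geq2$. It follows that
\[
1=\deg w=\sum_i(\xi_i+\eta_i)\geq-1+(e'-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-small}]
Use the chain of Notation~\ref{not-chain}. The costs and $\delta_1$ add up to at most $3$. By Lemma~\ref{lem-cost}, no step $j\geq4$ has type III.

Suppose that some step $j\geq3$ is a ruling. Then $\delta_j\geq2\Delta_j$ by Lemma~\ref{lem-ruling}, and the later steps preserve this inequality. Thus $2\Delta(A)\leq3$, as required.

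We may therefore assume that no step $j\geq3$ is a ruling. Each of these steps costs at least $1$, with equality only for a stacking. There are at least two of them, so $\delta_2\leq1$. Step $2$ then falls into one of three cases.
\begin{enumerate}
\item[(a)] It is a stacking. Then $\delta_1=0$ and $\delta_2=1$. Lemma~\ref{lem-stacking} gives $\Delta_2=\Delta_1=e_1-2\leq1$.
\item[(b)] It is a ruling. Then $\Delta_2=0$ by Lemma~\ref{lem-ruling}.
\item[(c)] It has type III. By \eqref{eq-cost}, $m_+=e_1=2$ and $\nu=0$, so $e_2=4$ and $\Delta_2=1$. If moreover $\delta_2=0$, then $A_1$ is a square and $|B|=4$. In that case $w$ has degree $0$ and lies in $\R_{\geq0}A_1$, so $w=0$. Hence $A_2$ is a join of two squares.
\end{enumerate}
In all cases $\Delta_2\leq1$. Stackings preserve $\Delta$, so we are done if every step $j\geq3$ is a stacking.

Otherwise $c=4$ and $\delta_2=0$. One of steps $3$ and $4$ is a stacking, and the other costs $2$.

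Suppose that the step of cost $2$ has type III. It must be step $3$. Since $e_2\geq3$, formula \eqref{eq-cost} forces $m_+=2$, $\nu=0$, and $|B|=4$. As in (c), $w=0$ and $A_3$ is a join. But step $4$ is a stacking, contradicting Lemma~\ref{lem-stacking}.

Thus the step of cost $2$ has type II with $\nu=2$, and $\Delta(A)=\Delta_2+1$. Case (a) is excluded by $\delta_2=0$, and case (b) gives $\Delta(A)=1$. It remains to exclude case (c).

There $A_2=U\sqcup V$ is a join of squares. By Lemma~\ref{lem-stacking}, step $3$ is not a stacking, so it is the step of type II. All eight facets of $A_2$ have volume $2$. The vector $w$ of step $3$ therefore satisfies
\begin{equation}\label{eq-squares}
\sum_F\max\{0,-h_F(w)\}=1.
\end{equation}
Write $w=w_U+w_V$ with $w_U\in\Z U$ and $w_V\in\Z V$. The four support functions of a square add up to twice the degree function. By \eqref{eq-squares}, neither summand has negative degree, so both have degree $0$.

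Each nonzero summand now contributes at least $1$ to \eqref{eq-squares}. Hence one of them vanishes, say $w_V$. Then $A_3$ is the join of $U\cup B$ and $V$. This contradicts Lemma~\ref{lem-stacking} for step $4$.
\end{proof}

\section{The maximal projective dimension}\label{sec-pd}

\subsection{The range of values}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $e\geq2$, the ideal $I_A$ is nonzero and $\pd(A)\geq1$. For the upper bound, remove all apices.

If $R$ is Cohen--Macaulay, then $\pd(A)=c\leq e-1$. Assume that it is not. Then $c\geq2$, and $\Delta\geq1$ by Lemma~\ref{lem-almost}, so $e\geq4$. The following cases are exhaustive.
\begin{itemize}
\item If $c=2$, then $\pd(A)\leq3\leq2e-5$ by Theorem~\ref{thm-PS}.
\item If $c\geq3$ and $\Delta=1$, then $\pd(A)\leq2e-5$ by Lemma~\ref{lem-almost} and Proposition~\ref{prop-onegap}.
\item If $c=3$ and $\Delta\geq2$, then $e\geq6$, and $\pd(A)\leq7\leq2e-5$ by Theorem~\ref{thm-PS}.
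\item If $c\geq4$ and $\Delta\geq2$, then $\delta\geq4$ by Proposition~\ref{prop-small}, and \eqref{eq-AB} applies.
\end{itemize}

We now realize each value. For $1\leq p\leq e-1$, take the monomial curve
\[
A=\{(1,s)\mid s=0,1,\dots,p,e\},
\]
which has degree $e$ and codimension $p$. Suppose that a sum of $k$ points among $(1,1),\dots,(1,p)$ equals $(k,s+je)$, with $0\leq s<e$. Then
\[
k\geq\lceil(s+je)/p\rceil\geq\lceil s/p\rceil+j.
\]
Consequently, the $e$ monomials of degrees $(\lceil s/p\rceil,s)$ generate $R$ over the polynomial subring corresponding to $(1,0)$ and $(1,e)$. Since $R$ has rank $e$ over this subring, it is free. Hence $R$ is Cohen--Macaulay and $\pd(A)=p$.

For $e\leq p\leq2e-5$, write $e-4$ as a sum of $p-e+1$ positive integers. Take the Cayley sum of $\{0,1,3,4\}$ with full intervals of these lengths. It has degree $e$, and \eqref{eq-onegap} gives
\[
\pd(A)=2e-5-\big((e-4)-(p-e+1)\big)=p.\qedhere
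\]
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem~\ref{thm-extremal}]
The listed configurations attain the bound by Proposition~\ref{prop-onegap}.

Conversely, suppose that $\pd(A)=2e-5$ with $e\geq35$. Then $R$ is not Cohen--Macaulay, and $\delta\leq4$ by \eqref{eq-AB}. Since $\pd(A)\geq65$, Theorem~\ref{thm-PS} gives $c\geq7$. By Lemma~\ref{lem-almost} and Proposition~\ref{prop-onegap}, it suffices to show that $\Delta\leq1$. Assume that $\Delta\geq2$.

Use the chain of Notation~\ref{not-chain}. There are at least five steps of index at least $3$, and their costs add up to at most $4$. One of them has cost $0$ and is thus a ruling. Let step $j$ be the last ruling.

No later step has type III. Such a step of index at least $5$ would cost at least $6$. If step $4$ were such a step, it would cost at least $4$, and step $5$ would cost at least $1$.

Lemmas~\ref{lem-cost} and~\ref{lem-ruling} now give
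\[
0\geq\delta-2\Delta\geq\delta_j-2\Delta_j\geq0.
\]
Hence $\delta=4$, $\Delta=2$, and all steps after step $j$ have type II. Each costs at least $2$, so $j\geq c-2\geq5$. By \eqref{eq-scroll}, $A_j$ is a scroll configuration with two-point summands $\{0,\ell_i\}$. Its codimension is $j$, so there are $j+1$ summands.

We claim that the remaining steps preserve this form. Consider one that starts from such a configuration with $r\geq6$ summands, and write $w=(\mu,s)$ with $\sum\mu_i=0$. If $\mu\neq0$, then some $\mu_i$ is negative. The facet omitting the $i$th summand has volume at least $r-1$, so $\nu\geq5$. The step would then cost at least $8$, which is impossible. Thus $\mu=0$, and the step adds the summand $\{0,|s|\}$.

We conclude that $A=\Cay(\{0,\ell_1\},\dots,\{0,\ell_r\})$ with $\sum(\ell_i-1)=2$. Either one summand has length $3$ or two have length $2$, and all others have length $1$. Order them so that $\ell=\ell_1>1$.

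For a lattice point $(\mu,s)$ of $\R_{\geq0}A$, let $\mu'$ and $\mu''$ be the sums of the $\mu_i$ over the summands of lengths $\ell$ and $1$, respectively. The point lies in $\N A$ exactly when
\[
s=\ell x+y\quad\text{for some integers }0\leq x\leq\mu',\ 0\leq y\leq\mu''.
\]
As $0\leq s\leq\ell\mu'+\mu''$, this holds exactly when the remainder of $s$ modulo $\ell$ is at most $\mu''$.

Adding $(\eps_1,0)$ therefore takes holes to holes. The corresponding variable is a nonzerodivisor on $Q$, so $\depth R\geq2$. Equation \eqref{eq-AB} gives $\pd(A)\leq2e-6$, a contradiction.
\end{proof}

\section{The supports of binomials}\label{sec-support}

To prove Theorem~\ref{thm-support}, we remove bouquets in an order adapted to the signs of the given relation.

\begin{proof}[Proof of Theorem~\ref{thm-support}]
Passing to a subset of $A$ is a linear projection of the variety, so it does not increase the degree. We may thus assume that $z\neq0$ has full support; in particular, $A$ has no apex. We argue by induction on $c$. If $c=1$, the positive entries of a generator of $L_A$ add up to $e$, and the claim follows.

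For $c\geq2$, consider the pointed cone
\[
\mathcal C=\{y\in L_A\otimes\R\mid y_az_a\geq0\text{ for all }a\in A\},
\]
which has $z$ in its interior. Each facet of $\mathcal C$ is cut out by the coordinates of one bouquet $B$. A lattice point in the relative interior of that facet is a relation on $A'=A\setminus B$ with full support and with the same signs as $z$ there. By induction, $z$ has at most $e'$ positive entries on $A'$. It has at most $m_+$ positive entries on $B$.

Proposition~\ref{prop-degree} gives $e-e'=(m_+-1)e'+\nu$. This is at least $m_+$ if $m_+\geq2$, because $e'\geq2$. It is also at least $m_+$ if $m_+=1$ and $\nu\geq1$. Since $\nu\geq1$ when $m_+=m_-=1$, we are done unless
\[
B=\{a\},\qquad z_a>0,\qquad a\in\conv(A').
\]

Suppose that this exception occurs for every facet of $\mathcal C$. There are at least $c$ facets, and they give distinct points of $A$ that are not vertices of $\conv(A)$. But $A$ has at most $n-d=c$ such points. So it has exactly $c$, and $z$ is positive on all of them.

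For each of these points $a$, write $a$ as a convex combination of vertices. This gives a real relation $y^{(a)}$ that equals $1$ at $a$, vanishes at the other nonvertices, and is nonpositive at every vertex. The $y^{(a)}$ form a basis of $L_A\otimes\R$, so $z=\sum_az_ay^{(a)}$. Thus $z$ has exactly $c\leq e-1$ positive entries.
\end{proof}

The binomial $x_1\cdots x_e-y_1\cdots y_e$ shows that Theorem~\ref{thm-support} and Corollary~\ref{cor-2e} are sharp for every $e\geq2$. The induction above retains the signs of a relation but not the sizes of its entries. To reach the full conjecture of Sturmfels by this route, one would need to control those sizes for minimal generators as bouquets are removed.

\end{document}
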